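\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ah}{{\widehat{A}}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Schatten classes for Hilbert modules over arbitrary $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

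\begin{document}

\begin{abstract}
We extend the Schatten classes of Stern and van Suijlekom to Hilbert modules over arbitrary $C^*$-algebras and to all exponents $0<p<\infty$.
An adjointable operator $T$ is a Schatten-norm limit of finite-rank operators if and only if the trace of $|T|^p$ is a continuous function on the space of tracial functionals. On a countably generated module, this happens if and only if the diagonal of $|T|^p$ is norm summable in some frame.
We compute the infimum and the supremum of the norm of this sum over all frames, and characterize the operators for which every frame gives convergence.
Convergence is always independent of the frame, or always forces compactness, exactly when the algebra is subhomogeneous.
As applications, we treat localized zeta functions and the summability of unbounded Kasparov products.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

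To decide whether a Hilbert space operator belongs to a Schatten class, one may sum its singular values, sum a diagonal, or approximate it by matrices.
All three tests have analogues on a Hilbert $C^*$-module.
Stern and van Suijlekom \cite{SvS} proved that they agree over a commutative base, and left the noncommutative case open.
We determine what each test measures over an arbitrary $C^*$-algebra, and when convergence of the diagonal depends on the frame.

\subsubsection*{The commutative theory}

Let $E$ be a countably generated Hilbert $C_0(X)$-module and let $1\le p<\infty$.
In \cite{SvS}, an adjointable operator $T$ is of Schatten class if the function $x\mapsto\tr|T_x|^p$ lies in $C_0(X)$.
The main theorem there \cite[Theorem 3.18]{SvS} upgrades this scalar condition to approximability by finite-rank operators in the uniform Schatten norm; on $C_0(X,H)$, the class is $C_0(X,\cL^p(H))$.
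It follows that the class is a Banach ideal of compact operators \cite[Theorems 3.25 and 3.28]{SvS}.
Membership is equivalent to norm convergence of
\begin{equation}\label{eq:series}
\sum_i\ip{\fe_i,|T|^p\fe_i}
\end{equation}
for one frame $\fe$, and then for all frames \cite[Theorem 3.5]{SvS}.

Crisp and Rosbotham \cite{CR}, still over a commutative base, admitted frames of multipliers and identified the trace class with a Haagerup tensor product.
The closest work over a general base is that of Abedi and Moslehian \cite{AM}.
They compare the supremum of the Schatten norms over pure states with a supremum of finite sums of the form \eqref{eq:series}.
They obtain an inequality in general, and equality over algebras of compact operators and for modules with a frame over commutative algebras.
They leave open whether the second quantity defines a Banach space for $p\ne1,2$.

\subsubsection*{Continuous families of traces}

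For a noncommutative algebra $A$ there are two natural substitutes for the characters: the spectrum $\Ah$ of irreducible representations, and the space $\cT$ of positive tracial functionals of norm at most one.
Theorem~\ref{thm:main} extends the main theorem of \cite{SvS} to any lower semicontinuous family of traces, and so covers both.
It holds for all $0<p<\infty$ and for all Hilbert modules, countably generated or not.
The spectral version consists of compact operators, but may be zero.
The tracial version contains all finite-rank operators.
Its compact part $\cS^p(E)$ is a complete ideal, with a H\"older inequality and, for $p=1$, a trace in $A/\overline{[A,A]}$.

The argument combines Dini's theorem, as used in \cite{SvS}, with the hereditary cones familiar from continuous-trace algebras \cite[Section 4.5]{Dix}.
For Hilbert spaces, its ancestor is Gr\"umm's convergence theorem \cite[Chapter 2]{Simon}.
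Multipliers with continuous tracial evaluation also occur in the ideal theory of multiplier algebras of simple $C^*$-algebras \cite{KNZ}.

\subsubsection*{Frames and the trace}

Over a noncommutative base the series \eqref{eq:series} depends on the frame.
Its two extremes are exactly the two substitutes for the characters:
\[
\inf_{\fe}\Big\|\sum_i\ip{\fe_i,|T|^p\fe_i}\Big\|=\sup_{\tau\in\cT}\tr_\tau|T|^p,
\qquad
\sup_{\fe}\Big\|\sum_i\ip{\fe_i,|T|^p\fe_i}\Big\|=\sup_{\pi\in\Ah}\tr_\pi|T|^p.
\]
Here the norm of a positive series means the supremum of the norms of its partial sums.
The first formula is part of Theorem~\ref{thm:some}, which also shows that \eqref{eq:series} converges for \emph{some} frame if and only if $\tau\mapsto\tr_\tau|T|^p$ is finite and continuous.
Its proof rests on the duality of Cuntz and Pedersen \cite{CP}.
The second formula, Theorem~\ref{thm:sup}, settles the question of \cite{AM}.
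Theorem~\ref{thm:every} identifies the operators for which \emph{every} frame gives convergence.
They form a two-sided ideal, which need not be closed under adjoints.

One would like the full statement of \cite{SvS}, with independence of the frame and automatic compactness, to hold for every $A$.
Theorem~\ref{thm:sub} shows that each of these two properties is equivalent to subhomogeneity, and gives the optimal constant comparing two frames.
Failing that, one might hope for a single frame that detects the whole of $\cS^p(E)$.
Theorem~\ref{thm:universal} determines the unital algebras whose standard module has such a frame.

\subsubsection*{Applications}

Section~\ref{sec:app} addresses two further questions from \cite{SvS}.
The localized zeta functions $\tr(BT^z)$ are holomorphic on the expected half-plane over any base.
Summability of unbounded Kasparov cycles is additive under the exterior product, but for the interior product of cycles additivity fails already over the two-torus.

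\section{Preliminaries}

Throughout, $A$ is a nonzero $C^*$-algebra, $A^+$ is obtained from it by adjoining a new unit, and $E$ is a right Hilbert $A$-module.
The adjointable and the compact operators are denoted by $\cL(E)$ and $\cK(E)$, and \emph{finite rank} refers to the span of the operators $\kb vw$.
Exponents range over $(0,\infty)$, and $\bar p=\min(p,1)$.

\subsection{Frames on Hilbert $C^*$-modules}

For a finite family $V$ in $E$, put $B_V=\sum_{v\in V}\kb vv$, and call $V$ a \emph{Bessel family} if $B_V\le1$.
Approximate units are increasing nets of positive contractions.
The algebra $\cK(E)$ has one consisting of operators $B_V$, namely $B_F(B_F+1/|F|)^{-1}$, where $F$ runs through the nonempty finite subsets of $E$.

\begin{definition}
A \emph{frame} is a sequence $\fe$ in $E$ such that $\ip{v,w}=\sum_i\ip{v,\fe_i}\ip{\fe_i,w}$ in norm for all $v,w\in E$.
The \emph{frame series} of a positive operator $R$ is $\sum_i\ip{\fe_i,R\fe_i}$, and $N_\fe(R)\in[0,\infty]$ is the supremum of the norms of its partial sums.
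\end{definition}

The frame condition says that the operators $P_n=\sum_{i\le n}\kb{\fe_i}{\fe_i}$ form an approximate unit of $\cK(E)$.
Every countably generated module has a frame \cite[Proposition 2.6]{Kaad}.
\emph{We assume $E$ countably generated only in statements that mention frames.}
Convergence of a frame series always means norm convergence; by positivity, it is unaffected by reordering or grouping the terms.

An \emph{averaging map} on a unital $C^*$-algebra is a map $\Phi(b)=\sum_{j=1}^nx_j^*bx_j$ with $\sum_jx_jx_j^*=1$.
Averaging maps are positive and preserve traces, but need not be unital.
They are closed under composition and convex combinations.

\begin{lemma}\label{lem:frames}
Let $\fe$ be a frame of $E$.
\begin{enumerate}
\item If $\Phi_i$ are averaging maps on $A^+$, or on $A$ if it is unital, then there is a frame in which the frame series of each $R\ge0$ is, after grouping, $\sum_i\Phi_i(\ip{\fe_i,R\fe_i})$.
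\item Let $V_1,V_2,\dots$ be finite families such that $\sum_kB_{V_k}$ converges pointwise on $E$, with partial sums at most $1$. Then some frame contains the $V_k$ as disjoint subfamilies.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), write $\Phi_i(b)=\sum_jx_{ij}^*bx_{ij}$ and take the vectors $\fe_ix_{ij}$. They form a frame because $\sum_j\kb{\fe_ix_{ij}}{\fe_ix_{ij}}=\kb{\fe_i}{\fe_i}$.
For (2), the sum $B$ is a positive adjointable contraction. Adjoin the vectors $(1-B)^{1/2}\fe_i$ to the $V_k$.
\end{proof}

\subsection{Fields of traces}

Let $M$ be a von Neumann algebra with a faithful normal semifinite trace.
We use the generalized singular values $\mu_t(x)$, $t>0$, of elements $x\in M$, and the following facts from \cite[Sections 2 and 4]{FK}:
\begin{gather*}
\|x\|_p^p:=\tr|x|^p=\int_0^\infty\mu_t(x)^p\,dt,\qquad \mu_t(x)=\mu_t(x^*)=\mu_t(|x|),\\
\mu_t(axb)\le\|a\|\,\mu_t(x)\,\|b\|,\qquad \mu_{2t}(x+y)\le\mu_t(x)+\mu_t(y),\\
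|\mu_t(x)-\mu_t(y)|\le\|x-y\|.
\end{gather*}
On positive elements, $\mu_t$ is monotone and commutes with continuous nondecreasing functions vanishing at $0$.
The function $\|\cdot\|_p^{\bar p}$ is subadditive, and $\|xy\|_r\le\|x\|_p\|y\|_q$ when $1/r=1/p+1/q$.

\begin{definition}
A \emph{field of traces} on $E$ over a topological space $Y$, not necessarily Hausdorff, assigns to each $y\in Y$ a von Neumann algebra $M_y$ with a faithful normal semifinite trace and a $*$-homomorphism $\cL(E)\to M_y$, $T\mapsto T_y$.
We write $\tr_yT$ for the trace of $T_y$, and require that
\begin{enumerate}
\item $(u_\lambda)_y\to1$ strongly for one, hence every, approximate unit of $\cK(E)$;
\item $y\mapsto\tr_y\kb vv\in[0,\infty]$ is lower semicontinuous for every $v\in E$.
\end{enumerate}
We put $\|T\|_{p,Y}=\sup_y\|T_y\|_p\in[0,\infty]$.
\end{definition}

For $R\ge0$, normality gives $\tr_yR=\sup_\lambda\tr_y(R^{1/2}u_\lambda R^{1/2})$.
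Taking $u_\lambda$ of the form $B_V$ shows that $y\mapsto\tr_yR$ is lower semicontinuous for \emph{every} positive $R\in\cL(E)$.

For a representation $\pi$ of $A$ on $H_\pi$, put $E_\pi=E\otimes_\pi H_\pi$ and let $L_v\colon H_\pi\to E_\pi$ be the map $\xi\mapsto v\otimes\xi$.
Then $L_v^*L_v=\pi(\ip{v,v})$ and $L_vL_v^*=\kb vv\otimes1$.

\begin{example}[The spectral field]
Let $Y=\Ah$, let $M_\pi=B(E_\pi)$ with its usual trace, and let $T_\pi=T\otimes1$.
Then $\tr_\pi\kb vv=\tr\pi(\ip{v,v})$, which is lower semicontinuous in $\pi$ by \cite[3.5.9]{Dix}.
Since $\|T\|=\sup_\pi\|T_\pi\|$, we have $\|T\|\le\|T\|_{p,\Ah}$.
\end{example}

\begin{example}[The tracial field]
Let $Y=\cT$ be the weak$^*$ compact set of positive tracial functionals on $A$ of norm at most one.
The GNS representation $\pi_\tau$ acts on $L^2(N,\tau)$, where $N=\pi_\tau(A)''$.
Let $M_\tau$ be the commutant of the right action of $N$ on $E_{\pi_\tau}$, and let $T_\tau=T\otimes1$.
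This algebra is a corner of $B(\ell^2(I))\mathbin{\bar\otimes}N$ for some set $I$.
It therefore carries a faithful normal semifinite trace with $\tr(LL^*)=\tau(L^*L)$ for all bounded right $N$-linear maps $L\colon L^2(N,\tau)\to E_{\pi_\tau}$.
In particular, $\tr_\tau\kb vv=\tau(\ip{v,v})$.
This is the usual induced trace \cite{CZ,LN}.
\end{example}

For any frame and any $R\ge0$, these two fields satisfy
\begin{equation}\label{eq:traces}
\tr_\pi R=\sum_i\tr\pi(\ip{\fe_i,R\fe_i}),\qquad \tr_\tau R=\sum_i\tau(\ip{\fe_i,R\fe_i}).
\end{equation}
The next lemma lets us pass between $T$ and $|T|^p$.

\begin{lemma}\label{lem:powers}
Suppose that $\|T\|_{p,Y}<\infty$, and let $c_\lambda\in\cL(E)$ be contractions.
Then $\|Tc_\lambda\|_{p,Y}\to0$ if and only if $\sup_y\tr_y(c_\lambda^*|T|^pc_\lambda)\to0$.
\end{lemma}

\begin{proof}
Put $h=|T_y|^p$, $c=(c_\lambda)_y$ and $\delta_r=\|h^{1/r}c\|_r^r$. Then $\delta_p=\|T_yc\|_p^p$ and $\delta_2=\tr(c^*hc)$.
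It suffices to show that
\[
\delta_s\le\delta_r\le(\tr h)^{1-r/s}\,\delta_s^{r/s}\qquad(r<s).
\]
Hansen's inequality \cite{Hansen} says that $c^*x^\theta c\le(c^*xc)^\theta$ for $x\ge0$ and $0<\theta\le1$.
With $x=h^{2/r}$ and $\theta=r/s$, it gives $\mu_t(h^{1/s}c)^s\le\mu_t(h^{1/r}c)^r$, and hence the first inequality.
The second is H\"older's inequality for $h^{1/r-1/s}\cdot h^{1/s}c$.
\end{proof}

\section{Schatten classes for Hilbert modules}

Let $C_0(Y)$ denote the continuous functions $f\colon Y\to\C$ such that $\{|f|\ge\epsilon\}$ is quasi-compact for all $\epsilon>0$.
This space is closed under sums and uniform limits.

\begin{definition}
Given a field of traces over $Y$, the \emph{Schatten class} $\cL^p(E;Y)$ consists of all $T\in\cL(E)$ for which $y\mapsto\tr_y|T|^p$ lies in $C_0(Y)$.
\end{definition}

We use Dini's theorem in the following form.
If nonnegative lower semicontinuous functions $f_\lambda$ increase pointwise to $f\in C_0(Y)$, then they converge uniformly.
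Indeed, the closed sets $\{f-f_\lambda\ge\epsilon\}$ decrease, have empty intersection, and lie in the quasi-compact set $\{f\ge\epsilon\}$.

\subsection{Approximation by finite-rank operators}

In this subsection we fix a field of traces and write $\cL^p=\cL^p(E;Y)$ and $\|\cdot\|_p=\|\cdot\|_{p,Y}$.

The positive part of $\cL^1$ is a hereditary cone.
For if $0\le R'\le R\in\cL^1$, then the traces of $R'$ and $R-R'$ are lower semicontinuous and have a continuous sum, so both lie in $C_0(Y)$.
The relations
\[
|X+X'|^2\le2|X|^2+2|X'|^2,\qquad |BX|^2\le\|B\|^2|X|^2,\qquad \tr_yX^*X=\tr_yXX^*
\]
now show that $\cL^2$ is a self-adjoint two-sided ideal of $\cL(E)$.
Let $J$ be its operator norm closure, and put $\omega_p(T,\epsilon)=\|\min(|T|,\epsilon)\|_p$.

\begin{lemma}\label{lem:criterion}
An operator $T$ lies in $\cL^p$ if and only if $T\in J$ and $\omega_p(T,\epsilon)\to0$ as $\epsilon\to0$.
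\end{lemma}

\begin{proof}
Put $G_\epsilon=(|T|^p-\epsilon^p)_+^{1/2}$, so that $|T|^p=G_\epsilon^2+\min(|T|,\epsilon)^p$.
If $T\in\cL^p$, then $|T|^{p/2}\in J$, and hence $T\in J$.
The functions $\tr_yG_\epsilon^2$ increase to $\tr_y|T|^p$ as $\epsilon\downarrow0$, so $\omega_p(T,\epsilon)\to0$ by Dini's theorem.

Conversely, let $T\in J$ and choose $X\in\cL^2$ with $\|X^*X-T^*T\|<\epsilon^2/2$. Then
\[
|XG_\epsilon|^2\ge G_\epsilon(|T|^2-\epsilon^2/2)G_\epsilon\ge(\epsilon^2/2)\,G_\epsilon^2,
\]
so $G_\epsilon^2\in\cL^1$.
If $\omega_p(T,\epsilon)\to0$, then $\tr_y|T|^p$ is the uniform limit of the functions $\tr_yG_\epsilon^2\in C_0(Y)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every Hilbert module, every field of traces and all $0<p<\infty$, the following hold.
\begin{enumerate}
\item The class $\cL^p$ is a self-adjoint two-sided ideal of $\cL(E)$, closed under $\|\cdot\|_p$-limits in $\cL(E)$. Moreover, $\|BTB'\|_p\le\|B\|\|T\|_p\|B'\|$.
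\item An operator $T\in\cL(E)$ lies in $\cL^p$ if and only if it is a $\|\cdot\|_p$-limit of finite-rank operators in $\bigcap_{q>0}\cL^q$. In that case, for every approximate unit of $\cK(E)$,
\[
\|T(1-u_\lambda)\|_p\to0\quad\text{and}\quad\|T-u_\lambda Tu_\lambda\|_p\to0.
\]
\item If $S\in\cL^p$, $T\in\cL^q$ and $1/r=1/p+1/q$, then $ST\in\cL^r$ and $\|ST\|_r\le\|S\|_p\|T\|_q$.
\item The space $\cL^p$ is complete for $\max(\|\cdot\|,\|\cdot\|_p)$, which is a norm for $p\ge1$ and a quasi-norm for $p<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $\omega_p(T,\epsilon)^p=\sup_y\int_0^\infty\min(\mu_t(T_y),\epsilon)^p\,dt$. Hence
\[
\omega_p(S+T,\epsilon)^p\le2^{p+1}\big(\omega_p(S,\epsilon)^p+\omega_p(T,\epsilon)^p\big),
\]
and $\omega_p(BTB',\epsilon)\le\omega_p(T,\epsilon)=\omega_p(T^*,\epsilon)$ for contractions $B,B'$.
Lemma~\ref{lem:criterion} gives the ideal property, and the norm estimate holds at each $y$.
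If $T_n\in\cL^p$ and $\|T-T_n\|_p\to0$, then $\|(T_n)_y\|_p^{\bar p}\to\|T_y\|_p^{\bar p}$ uniformly in $y$, so $T\in\cL^p$.

(2) Sufficiency follows from (1).
Let $T\in\cL^p$ and $R=|T|^p$.
By Dini's theorem,
\[
\tr_y\big((1-u_\lambda)R(1-u_\lambda)\big)\le\tr_yR-\tr_y(R^{1/2}u_\lambda R^{1/2})\longrightarrow0
\]
uniformly in $y$.
Lemma~\ref{lem:powers} gives $\|T(1-u_\lambda)\|_p\to0$.
The same holds for $T^*$, and therefore $\|T-u_\lambda Tu_\lambda\|_p\to0$.

Now put $T^\epsilon=Tk_\epsilon(|T|)$, where $k_\epsilon(t)=(1-\epsilon/t)_+$.
Then $|T-T^\epsilon|=\min(|T|,\epsilon)$, so $\|T-T^\epsilon\|_p\to0$.
For each $q$, the operator $|T^\epsilon|^q=(|T|-\epsilon)_+^q$ is dominated by a multiple of $R$, so $T^\epsilon\in\cL^q$.
With $u_\lambda$ of finite rank, the operators $u_\lambda T^\epsilon u_\lambda$ are the required approximants.

(3) The inequality holds at each $y$. It shows that $S^\epsilon T\in\cL^r$ converges to $ST$ in $\|\cdot\|_r$, so (1) applies.

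(4) A Cauchy sequence $T_n$ has an operator norm limit $T$.
Since $\mu_t$ is norm continuous, Fatou's lemma gives $\|T-T_n\|_p\le\liminf_m\|T_m-T_n\|_p$.
The right-hand side tends to zero, and $T\in\cL^p$ by (1).
\end{proof}

For the spectral field, the inequality $\|T\|\le\|T\|_{p,\Ah}$ yields the following.

\begin{corollary}
The ideal $\cL^p(E;\Ah)$ is contained in $\cK(E)$ and is complete for $\|\cdot\|_{p,\Ah}$.
\end{corollary}

For $A=C_0(X)$ and $p\ge1$ this is the class of \cite{SvS}.
As finite-rank operators on $C_0(X,H)$ lie in $C_0(X,\cL^p(H))$, part (2) of the theorem contains \cite[Theorem 3.18]{SvS}.
For the tracial field, we put
\[
\cS^p(E)=\cL^p(E;\cT)\cap\cK(E).
\]

\begin{corollary}\label{cor:tracial}
The class $\cL^p(E;\cT)$ is the $\|\cdot\|_{p,\cT}$-closure of all finite-rank operators in $\cL(E)$.
The ideal $\cS^p(E)$ is their completion for $\max(\|\cdot\|,\|\cdot\|_{p,\cT})$.
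\end{corollary}

\begin{proof}
Let $R=\kb vv$.
Its trace $\tau(\ip{v,v})$ is continuous, so $R\in J$.
The polar decomposition of $L_v$ shows that the support of $R_\tau$ has trace at most $\|\tau\|\le1$.
Hence $\omega_p(R,\epsilon)\le\epsilon$, and $R\in\cL^p(E;\cT)$ by Lemma~\ref{lem:criterion}.
By polarization the class contains all finite-rank operators.
Now apply Theorem~\ref{thm:main}, noting that $u_\lambda Tu_\lambda\to T$ in operator norm when $T$ is compact.
\end{proof}

\begin{remark}
Either field can be degenerate.
If $\cT=\{0\}$, then $\cS^p(E)=\cK(E)$.
If $A$ is simple, unital and infinite-dimensional, then $\cL^p(\ell^2(A);\Ah)=0$, because no $\pi(A)$ contains a nonzero compact operator.
\end{remark}

\subsection{Convergence in some frame}

To improve a given frame by Lemma~\ref{lem:frames}(1), we must turn inequalities between traces into operator inequalities.
The next lemma is a variant of the comparison results of Cuntz and Pedersen \cite{CP}; see also \cite{Robert}.
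The separation argument is theirs. A geometric series then produces the averaging map.

\begin{lemma}\label{lem:average}
Let $a,h$ be positive elements of a unital $C^*$-algebra $C$, with $h$ invertible.
Suppose that $\tau(a)<\tau(h)$ for every tracial state $\tau$ of $C$.
Then there is an averaging map $\Phi$ such that $h-\Phi(a)$ is positive and invertible.
\end{lemma}

\begin{proof}
The finite sums $\sum_j(z_jz_j^*-z_j^*z_j)$ form a real subspace $W$ of the self-adjoint part of $C$.
Suppose that $h-a+W$ misses the open cone of positive invertible elements.
By the Hahn--Banach theorem, some nonzero positive functional vanishes on $W$ and is nonpositive at $h-a$.
It is a multiple of a tracial state, contrary to the hypothesis.
So there are $0<s<1$ and $w=\sum_j(z_jz_j^*-z_j^*z_j)$ with $a\le sh+w$.

Choose $m>0$ with $\sum_jz_jz_j^*\le mh$.
Adjoining the self-adjoint element $(mh-\sum_jz_jz_j^*)^{1/2}$ to the $z_j$ does not change $w$, so we may assume that $\sum_jz_jz_j^*=mh$.
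The elements $(mh)^{-1/2}z_j$ define an averaging map $\Psi$ with $\sum_jz_j^*z_j=m\Psi(h)$.
With $r=m/(s+m)$, our inequality becomes
\[
a\le(s+m)\big(h-r\Psi(h)\big).
\]
Apply $r^k\Psi^k$ and sum over $0\le k<n$.
The right-hand side telescopes, giving $\sum_{k<n}r^k\Psi^k(a)\le(s+m)h$.
Since $1-r=s/(s+m)$, the averaging map
\[
\Phi=\frac{1-r}{1-r^n}\sum_{k<n}r^k\Psi^k
\quad\text{satisfies}\quad
\Phi(a)\le\frac{s}{1-r^n}\,h.
\]
The last coefficient is less than one for large $n$.
\end{proof}

\begin{theorem}\label{thm:some}
Let $T\in\cL(E)$.
\begin{enumerate}
\item The infimum of $N_\fe(|T|^p)$ over all frames equals $\|T\|_{p,\cT}^p\in[0,\infty]$.
\item The frame series of $|T|^p$ converges for some frame if and only if $T\in\cL^p(E;\cT)$. In that case the infimum may be restricted to such frames.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $R=|T|^p$ and $c=\sup_\tau\tr_\tau R$.
By \eqref{eq:traces}, $c\le N_\fe(R)$ for every frame.
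If a frame series converges to $a$, then $\tr_\tau R=\tau(a)$ is continuous in $\tau$.
For the converses, fix a frame $\fe$ and put $a_i=\ip{\fe_i,R\fe_i}$.
Note that tracial states of $A^+$ restrict to elements of $\cT$.

(1) Let $t>c$.
We choose averaging maps $\Phi_n$ on $A^+$ such that $h_n=t-\sum_{i\le n}\Phi_i(a_i)$ is positive and invertible.
Given $h_{n-1}$, every tracial state of $A^+$ satisfies
\[
\tau(h_{n-1})=t-\sum_{i<n}\tau(a_i)>\tau(a_n),
\]
so Lemma~\ref{lem:average} supplies $\Phi_n$.
Lemma~\ref{lem:frames}(1) now gives a frame $\ff$ with $N_\ff(R)\le t$.

(2) Let $T\in\cL^p(E;\cT)$ and $\epsilon>0$.
By Dini's theorem there are integers $0=n_0<n_1<\cdots$ with
\begin{equation}\label{eq:blocks}
\sup_{\tau\in\cT}\sum_{i>n_k}\tau(a_i)<2^{-k}\epsilon\qquad(k\ge1).
\end{equation}
Put $t_1=c+\epsilon$ and $t_k=2^{1-k}\epsilon$ for $k\ge2$, and let $b_k$ be the sum of the $a_i$ with $n_{k-1}<i\le n_k$.
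Lemma~\ref{lem:average}, with $h=t_k$, gives an averaging map $\Phi_k$ with $\Phi_k(b_k)\le t_k$.
Use $\Phi_k$ for every index of the $k$th block in Lemma~\ref{lem:frames}(1).
The resulting frame series is $\sum_k\Phi_k(b_k)$, which converges and has norm at most $c+2\epsilon$.
\end{proof}

For compact operators on the standard module one can even use an \emph{orthonormal basis}, that is, the image of the standard basis $(\delta_i)$ under a unitary.

\begin{proposition}
Let $A$ be unital and $T\in\cK(\ell^2(A))$.
Then $T\in\cS^p(\ell^2(A))$ if and only if the frame series of $|T|^p$ converges in some orthonormal basis.
The infimum of the norms of these sums is then $\|T\|_{p,\cT}^p$.
\end{proposition}

\begin{proof}
Only the construction of the basis is needed.
Keep the notation of the last proof, with $\fe_i=\delta_i$.
We proceed in steps, using each index exactly once.
At step $k$, let $I_k$ consist of the indices in $(n_{k-1},n_k]$ not yet used.
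By \eqref{eq:blocks} and Lemma~\ref{lem:average}, there is a row $x=(x_1,\dots,x_n)$ over $A$ with $xx^*=1$ and $\sum_{i\in I_k}\sum_jx_j^*a_ix_j\le t_k$.
Its dilation
\[
U=\begin{pmatrix}x&0\\1-x^*x&x^*\end{pmatrix}\colon A^n\oplus A\to A\oplus A^n
\]
is unitary.
As $R$ is compact, there is $l>n_k$ with $2(n+1)|I_k|\,\|R(1-P_l)\|<2^{-k}\epsilon$.

To each $i\in I_k$ assign its own set of $n$ unused indices beyond $l$.
On the span of $\delta_i$ and these $n$ basis vectors, take the columns of $U$ as a new orthonormal basis.
They have the form $f_{ij}=\delta_ix_j+g_{ij}$ for $1\le j\le n+1$, where $x_{n+1}=0$, $\|g_{ij}\|\le1$ and $P_lg_{ij}=0$.
Thus
\[
\|\ip{f_{ij},Rf_{ij}}-x_j^*a_ix_j\|\le2\|R(1-P_l)\|,
\]
and step $k$ contributes at most $t_k+2^{-k}\epsilon$ in norm.
All the $f_{ij}$ together form an orthonormal basis, whose frame series converges with norm at most $c+3\epsilon$.
\end{proof}

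\subsection{Convergence in every frame}

At the other extreme, a frame can concentrate the entire trace of a localization on one vector.

\begin{lemma}\label{lem:transitivity}
Let $\pi\in\Ah$, let $\xi\in H_\pi$ be a unit vector, and let $\eta_1,\dots,\eta_n\in E_\pi$ be orthonormal.
Then there is a Bessel family $v_1,\dots,v_n$ with $v_j\otimes\xi=\eta_j$.
\end{lemma}

\begin{proof}
By the Rieffel correspondence \cite[Section 3.3]{RW}, $\cK(E\oplus A^n)$ acts irreducibly on $E_\pi\oplus H_\pi^n$.
Let $\xi_j$ be the vector $\xi$ in the $j$th copy of $H_\pi$.
Kadison's transitivity theorem \cite[2.7.5]{Ped} gives a self-adjoint $X\in\cK(E\oplus A^n)$ whose image exchanges $\xi_j$ and $\eta_j$ for each $j$.
The vectors $\xi_j\pm\eta_j$ are eigenvectors with eigenvalues $\pm1$, so truncating $X$ by functional calculus lets us assume $\|X\|\le1$.
The corner $X_{12}\in\cK(A^n,E)$ has the form $(a_j)\mapsto\sum_jv_ja_j$.
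Then $\sum_j\kb{v_j}{v_j}=X_{12}X_{12}^*\le1$ and $v_j\otimes\xi=\eta_j$.
\end{proof}

\begin{theorem}\label{thm:sup}
For every Hilbert module $E$ and every $T\in\cL(E)$,
\[
\sup_{V\ \mathrm{Bessel}}\Big\|\sum_{v\in V}\ip{v,|T|^pv}\Big\|=\|T\|_{p,\Ah}^p.
\]
If $E$ is countably generated, this is also the supremum of $N_\fe(|T|^p)$ over all frames.
\end{theorem}

\begin{proof}
Put $R=|T|^p$.
The trace dominates the norm of a positive Hilbert space operator, so every finite family $V$ satisfies
\begin{equation}\label{eq:upper}
\Big\|\sum_{v\in V}\ip{v,Rv}\Big\|\le\sup_\pi\sum_{v\in V}\tr\pi(\ip{v,Rv})=\sup_\pi\tr_\pi(R^{1/2}B_VR^{1/2}).
\end{equation}
This proves one inequality.
For the family of Lemma~\ref{lem:transitivity}, the state $\ip{\xi,\pi(\cdot)\xi}$ takes the value $\sum_j\ip{\eta_j,R_\pi\eta_j}$ on $\sum_j\ip{v_j,Rv_j}$.
The supremum of these values over $\pi$ and the $\eta_j$ gives the other inequality.
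Finally, the Bessel families are exactly the finite subfamilies of frames, by Lemma~\ref{lem:frames}(2).
\end{proof}

\begin{remark}
For $p\ge1$, the two sides are the $p$th powers of the quantities $\pi_p^E(T)$ and $\|T\|_{[p]}$ of \cite{AM}, where the inequality $\le$ is proved.
The two quantities therefore always coincide.
By the Fatou argument in Theorem~\ref{thm:main}(4), the space $\Pi_p(E)=\{T:\pi_p^E(T)<\infty\}$ is a Banach space for all $p\ge1$, all $A$ and all $E$.
\end{remark}

\begin{theorem}\label{thm:every}
For $T\in\cL(E)$, the following are equivalent.
\begin{enumerate}
\item The frame series of $|T|^p$ converges for every frame.
\item One has $\|T\|_{p,\Ah}<\infty$, and $\|T(1-P_n)\|_{p,\Ah}\to0$ for some, equivalently every, frame.
\item The operator $T$ is a $\|\cdot\|_{p,\Ah}$-limit of products $SK$ with $\|S\|_{p,\Ah}<\infty$ and $K\in\cK(E)$.
\end{enumerate}
These operators form a two-sided ideal $\cF^p(E)$, complete for $\|\cdot\|_{p,\Ah}$, and
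\[
\cL^p(E;\Ah)\subset\cF^p(E)\subset\cS^p(E).
\]
\end{theorem}

\begin{proof}
Put $R=|T|^p$, and write $\sigma(V)=\|\sum_{v\in V}\ip{v,Rv}\|$.

Assume (1).
Then $\sigma(V_k)\to0$ for every sequence $V_k$ as in Lemma~\ref{lem:frames}(2).
If $\|T\|_{p,\Ah}=\infty$, Theorem~\ref{thm:sup} gives Bessel families with $\sigma(V_k)\ge2^k$, and the families $2^{-k/2}V_k$ yield a contradiction.

Next fix any frame, and suppose that $\sup_\pi\tr_\pi((1-P_n)R(1-P_n))>\delta>0$ for infinitely many $n$.
For each such $n$, Theorem~\ref{thm:sup} gives a Bessel family $V$ with $\sigma((1-P_n)V)>\delta$.
For large $m>n$, the family $W=(P_m-P_n)V$ still has $\sigma(W)>\delta$, and
\[
B_W\le(P_m-P_n)^2\le P_m-P_n.
\]
Choose such families $W_k$ with $n_1<m_1\le n_2<m_2\le\cdots$.
Then $\sum_{k\ge l}B_{W_k}$ has partial sums at most $1-P_{n_l}$.
Hence $\sum_kB_{W_k}$ converges pointwise, and we again have a contradiction.
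Lemma~\ref{lem:powers} now proves (2) for every frame.

If (2) holds for some frame, the products $TP_n$ give (3).

Assume (3), and take any frame.
The contractions $c_n=(1-P_n)^{1/2}$ satisfy $\|Kc_n\|\to0$ for compact $K$, so $\|Tc_n\|_{p,\Ah}\to0$.
By \eqref{eq:upper} and Lemma~\ref{lem:powers},
\[
\sup_{m>n}\Big\|\sum_{i=n+1}^m\ip{\fe_i,R\fe_i}\Big\|\le\sup_\pi\tr_\pi(c_nRc_n)\longrightarrow0,
\]
which is (1).

Condition (2) is linear in $T$.
Condition (3) is stable under multiplication on both sides and under limits, and it implies compactness.
Completeness follows as in Theorem~\ref{thm:main}(4).
The two inclusions follow from Theorems~\ref{thm:main}(2) and \ref{thm:some}(2).
\end{proof}

\begin{example}
The ideal $\cF^p(E)$ need not be self-adjoint.
Let $A$ be the unitization of the $c_0$-sum $\bigoplus_nM_n(\C)$, let $z_n$ be the unit of the $n$th summand, and let $E=\ell^2(A)$ with its standard basis.
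Put $v=(n^{-1/p}z_n)_n\in E$ and $T=\kb v{\delta_1}$.
In the $n$-dimensional representation given by the $n$th summand, $T$ is $n^{-1/p}$ times a partial isometry of rank $n$. In the remaining character it is zero.
So $\|T\|_{p,\Ah}=1$ and $T=TP_1$, whence $T\in\cF^p(E)$.
But $\|T^*(1-P_n)\|_{p,\Ah}=1$ for all $n$, so $T^*\notin\cF^p(E)$.
\end{example}

\subsection{Dependence on the frame}

Let $d(A)$ be the supremum of the dimensions of the irreducible representations of $A$, with $d(0)=0$.
The algebra is \emph{subhomogeneous} if $d(A)<\infty$.

\begin{lemma}\label{lem:small}
Let $\pi\in\Ah$ have dimension at least $n$, and let $\xi\in H_\pi$ be a unit vector.
There are positive contractions $a,b\in A$ with $\pi(a)\xi=\xi$, $\sup_{\tau\in\cT}\tau(a)\le1/n$ and $\tr\pi(b)\ge n$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:transitivity} for $E=A$ gives $x_1,\dots,x_n\in A$ with $b=\sum_jx_jx_j^*\le1$ and $\|\pi(x_j)\xi\|=1$.
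Put $a=\frac1n\sum_jx_j^*x_j$.
Then $a\le1$ and $\ip{\xi,\pi(a)\xi}=1$, and every trace takes the same value on $b$ and $na$.
\end{proof}

\begin{theorem}\label{thm:sub}
Fix $0<p<\infty$. The following are equivalent, where $E$ ranges over all countably generated Hilbert $A$-modules and $T$ over $\cL(E)$.
\begin{enumerate}
\item The algebra $A$ is subhomogeneous.
\item If the frame series of $|T|^p$ converges for one frame, it converges for all frames.
\item If the frame series of $|T|^p$ converges for one frame, then $T$ is compact.
\item Every finite-rank operator lies in $\cF^p(E)$.
\end{enumerate}
In that case $d(A)$ is the least constant such that $N_\fe(R)\le d(A)\,N_\ff(R)$ for all $E$, all $R\ge0$ and all frames $\fe,\ff$.
\end{theorem}

\begin{proof}
Assume (1).
For $\pi\in\Ah$, the functional $\tau=(\dim\pi)^{-1}\tr\circ\pi$ lies in $\cT$, and $\tr_\pi=(\dim\pi)\tr_\tau$ by \eqref{eq:traces}. Hence
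\begin{equation}\label{eq:compare}
\|\cdot\|_{p,\Ah}^p\le d(A)\,\|\cdot\|_{p,\cT}^p.
\end{equation}
By Theorem~\ref{thm:main}(2), each $T\in\cL^p(E;\cT)$ then satisfies Theorem~\ref{thm:every}(2).
Together with Theorem~\ref{thm:some}, this proves (2).
Statement (2) implies (3) by Theorem~\ref{thm:every}, and implies (4) by Corollary~\ref{cor:tracial} and Theorem~\ref{thm:some}.

Now let $d(A)=\infty$.
Choose $a_k$ as in Lemma~\ref{lem:small} with $n=2^k$, and let $R=\bigoplus_ka_k$ act by left multiplication on $E=\bigoplus_k\overline{a_kA}$.
Its $k$th block is $\kb{a_k^{1/2}}{a_k^{1/2}}$ and has norm one, so $R$ is not compact.
But $\tr_\tau R=\sum_k\tau(a_k)$ converges uniformly on $\cT$.
By Theorem~\ref{thm:some}, $T=R^{1/p}$ violates (3).
Next choose $b_k$ as in Lemma~\ref{lem:small} with $n=4^k$, and put $b=\sum_k2^{-k}b_k$.
The rank-one operator $T=b^{1/p}$ on $\overline{bA}$ has $\|T\|_{p,\Ah}^p=\sup_\pi\tr\pi(b)=\infty$, so it violates (4).

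The inequality between frames follows from \eqref{eq:compare} and Theorems~\ref{thm:some} and \ref{thm:sup}.
For sharpness, take $b$ from Lemma~\ref{lem:small} with $n=d(A)$, acting on $\overline{bA}$.
The same theorems give $\sup_\fe N_\fe(b)\ge d(A)$ and $\inf_\ff N_\ff(b)\le1$.
\end{proof}

The frame in Theorem~\ref{thm:some} was allowed to depend on the operator.
Call a frame \emph{universal} if the frame series of every positive $R\in\cS^1(E)$ converges in it.
Such a frame decides membership of $\cS^p(E)$ for all compact operators and all $p$.

\begin{theorem}\label{thm:universal}
Let $A$ be unital.
Then $\ell^2(A)$ has a universal frame if and only if $A$ has a subhomogeneous closed ideal $I$ such that $A/I$ has no tracial state.
\end{theorem}

\begin{proof}
Suppose that $I$ exists.
No tracial state of $A$ vanishes on $I$.
By compactness, there is a positive $g\in I$ with $\tau(g)\ge1$ for all tracial states.
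Lemma~\ref{lem:average} gives averaging maps with $\Phi_i(1)\le2^{-i}+g$.
Apply Lemma~\ref{lem:frames}(1) to these maps and the standard basis.
For positive $R\in\cS^1(\ell^2(A))$, put $a_i=\ip{\delta_i,R\delta_i}$ and $s=\sum_{i=n+1}^m\Phi_i(a_i)$.
If $\pi\in\Ah$ vanishes on $I$, then $\|\pi(s)\|\le2^{-n}\|R\|$.
Otherwise $\dim\pi\le d(I)$, and
\[
\|\pi(s)\|\le\tr\pi(s)\le d(I)\sup_{\tau\in\cT}\sum_{i>n}\tau(a_i).
\]
Both bounds tend to zero as $n\to\infty$, the second by Dini's theorem. So the frame is universal.

Conversely, let $\fe$ be universal.
The Banach space $\cS^1(\ell^2(A))$ is spanned by its positive elements.
By the uniform boundedness principle, there is $\kappa$ with
\[
N_\fe(R)\le\kappa\max(\|R\|,\|R\|_{1,\cT})\qquad(0\le R\in\cS^1(\ell^2(A))).
\]
Put $s_n=\sum_{i\le n}\ip{\fe_i,\fe_i}$.
For each tracial state, $\tau(s_n)$ increases to $\tr_\tau1=\infty$.
By compactness we may fix $n$ with $\tau(s_n)>\kappa$ for all tracial states.

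Let $\pi\in\Ah$ have dimension at least $n$, and let $\xi\in H_\pi$ be a unit vector.
Choose an orthonormal basis $\eta_1,\dots,\eta_m$ of the span of $\fe_1\otimes\xi,\dots,\fe_n\otimes\xi$.
Take $v_j$ from Lemma~\ref{lem:transitivity} and $a$ from Lemma~\ref{lem:small}, and put
\[
R=\sum_{j\le m}\kb{v_ja^{1/2}}{v_ja^{1/2}}.
\]
Then $R\le1$ and $\|R\|_{1,\cT}\le m/n\le1$.
Since $v_ja^{1/2}\otimes\xi=\eta_j$, we also have $R_\pi\ge\sum_j\kb{\eta_j}{\eta_j}$. Therefore
\[
\ip{\xi,\pi(s_n)\xi}=\sum_{i\le n}\|\fe_i\otimes\xi\|^2\le\sum_{i\le n}\ip{\fe_i\otimes\xi,R_\pi(\fe_i\otimes\xi)}\le\kappa.
\]
Let $I$ be the intersection of the kernels of all $\pi\in\Ah$ of dimension at least $n$, with $I=A$ if there are none.
We have shown that $\|s_n+I\|\le\kappa$, so $A/I$ has no tracial state.
Each irreducible representation of $I$ extends to one of $A$ on the same space, so $d(I)<n$.
\end{proof}

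In particular, there is no universal frame over the Toeplitz algebra, nor over an infinite-dimensional simple unital algebra with a tracial state.

\subsection{The trace class and the trace}

Independence of the frame is restored in the Banach space $A/\overline{[A,A]}$, where $[A,A]$ is the span of the commutators.

\begin{proposition}\label{prop:trace}
There is a unique linear map $\tr\colon\cL^1(E;\cT)\to A/\overline{[A,A]}$ with $\tau(\tr T)=\tr_\tau T$ for all $\tau\in\cT$.
It satisfies $\|\tr T\|\le2\|T\|_{1,\cT}$ and $\tr(BT)=\tr(TB)$ for $B\in\cL(E)$.
For every frame, $\sum_i\ip{\fe_i,T\fe_i}$ converges to $\tr T$ in the quotient norm.
\end{proposition}

\begin{proof}
The dual of the quotient consists of the bounded tracial functionals.
The Jordan components of a self-adjoint tracial functional are tracial, by uniqueness of the Jordan decomposition.
Hence the quotient norm of $a\in A$ is at most $2\sup_{\tau\in\cT}|\tau(a)|$.

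For $T=\sum_j\kb{v_j}{w_j}$ we have $\tr_\tau T=\tau(\sum_j\ip{w_j,v_j})$.
Thus the class of $\sum_j\ip{w_j,v_j}$ depends only on $T$ and has norm at most $2\|T\|_{1,\cT}$.
Extend this map by Corollary~\ref{cor:tracial}.
Uniqueness and cyclicity follow by testing against each $\tau$.
The $n$th partial sum of the series is $\tr(TP_n)$, and $\|T(1-P_n)\|_{1,\cT}\to0$ by Theorem~\ref{thm:main}(2).
\end{proof}

We also obtain a noncommutative version of the Haagerup norm formula in \cite{CR}, using the factorization employed there.

\begin{corollary}
Let $E$ be countably generated and $T\in\cL^1(E;\cT)$. Then
\[
\|T\|_{1,\cT}=\inf\Big\|\sum_i\ip{v_i,v_i}\Big\|^{1/2}\Big\|\sum_i\ip{w_i,w_i}\Big\|^{1/2},
\]
where the infimum is over expansions $T=\sum_i\kb{v_i}{w_i}$, convergent in $\|\cdot\|_{1,\cT}$, for which both displayed series converge in norm.
\end{corollary}

\begin{proof}
H\"older's inequality gives $\|L_vL_w^*\|_1\le\tau(\ip{v,v})^{1/2}\tau(\ip{w,w})^{1/2}$ in $M_\tau$, and the Cauchy--Schwarz inequality then gives $\le$.
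Conversely, write $T=X|T|^{1/2}$ with $X^*X=|T|$, using \cite[1.4.5]{Ped}.
Take a frame for $|T|$ from Theorem~\ref{thm:some}(2), and put $v_i=X\fe_i$ and $w_i=|T|^{1/2}\fe_i$.
Both series are the frame series of $|T|$.
The expansion converges because $\|X(1-P_n)\|_{2,\cT}\to0$.
\end{proof}

\section{Applications of Schatten classes}\label{sec:app}

\subsection{The zeta function}

In \cite[Section 4.2]{SvS}, the function $\tr T^z$ is shown to be holomorphic, and the extension to $\tr(BT^z)$ is left open.
It follows from the ideal property.

\begin{proposition}
Let $0\le T\in\cL^p(E;\cT)$ and $B\in\cL(E)$.
Then $z\mapsto\tr(BT^z)$ is a holomorphic $A/\overline{[A,A]}$-valued function on $\operatorname{Re}z>p$.
\end{proposition}

\begin{proof}
The map $w\mapsto(t\mapsto t^w)$ is holomorphic from $\operatorname{Re}w>0$ into $C_0((0,\|T\|])$.
Thus $z\mapsto T^{z-p}$ is holomorphic in operator norm.
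Compose it with the linear map $S\mapsto\tr(BT^pS)$, which is bounded by Proposition~\ref{prop:trace}.
\end{proof}

\subsection{Summability of unbounded Kasparov cycles}

Following the commutative definition in \cite[Section 4.3]{SvS}, call an unbounded Kasparov cycle $(E,S)$ over $A$ \emph{$p$-summable} if $(1+S^2)^{-1/2}\in\cS^p(E)$.
For commutative $A$, the two definitions agree by Theorem~\ref{thm:sub} and \cite[Theorem 3.5]{SvS}.
The argument of \cite{SvS} for exterior products carries over, since Theorem~\ref{thm:some} supplies suitable frames.

\begin{proposition}
Let $(E,\gamma,S)$ be an even $p$-summable cycle over $A$, and let $(E',S')$ be an odd $q$-summable cycle over $A'$.
Their exterior product over $A\otimes_{\min}A'$ is $(p+q)$-summable.
\end{proposition}

\begin{proof}
The product operator $D=S\otimes1+\gamma\otimes S'$ has square $S^2\otimes1+1\otimes S'^2$.
Put $R=(1+S^2)^{-p/2}$ and $R'=(1+S'^2)^{-q/2}$.
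Joint functional calculus gives $(1+D^2)^{-(p+q)/2}\le R\otimes R'$.
Choose frames $\fe,\ff$ in which the frame series of $R$ and $R'$ converge.
Then that of $R\otimes R'$ converges in the frame $(\fe_i\otimes\ff_j)$, so $R\otimes R'\in\cS^1(E\otimes E')$.
The positive part of this ideal is hereditary.
\end{proof}

Whether the same additivity holds for the interior product is asked in \cite[Section 4.3]{SvS}.
For cycles, the answer is no.

\begin{example}
Let $M$ be a flat two-torus with Dirac operator $D$ and grading $\gamma$. This spectral triple is $q$-summable for $q>2$.
Choose Hermitian line bundles $L_n\to M$ of degree $d_n\ge e^{8^n}$, with unitary connections.
On the Hilbert $C(M)$-module $E=\bigoplus_{n\ge1}C(M,L_n)$, let $S=\bigoplus_n2^n$.
Then $(E,S)$ is an odd $\C$--$C(M)$ cycle.
It is $p$-summable for every $p>0$, because
\[
\tr_\tau(1+S^2)^{-p/2}=\tau(1)\sum_n(1+4^n)^{-p/2}.
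\]
The direct sum connection $\nabla$ commutes with $S$.
The interior product operator, formed as in \cite{KL}, is
\[
D'=S\otimes\gamma+1\otimes_\nabla D=\bigoplus_n(2^n\gamma+D_n),
\]
where $D_n$ is the Dirac operator twisted by $L_n$.
It is self-adjoint with square $\bigoplus_n(4^n+D_n^2)$, and so has compact resolvent.
The index theorem gives $\dim\ker D_n\ge d_n$. Hence
\[
\tr e^{-tD'^2}\ge\sum_nd_ne^{-t4^n}=\infty\qquad(t>0),
\]
and $D'$ is not $r$-summable for any $r$.
\end{example}

An additivity theorem for the interior product therefore needs hypotheses beyond the summability of the factors.
The example concerns the product cycle only.
We do not decide whether, over a commutative base, the product \emph{class} always has some finitely summable representative.

\end{document}
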